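\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Existence Probabilities, Freak Observers and Inference without Typicality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the anthropic probability of existence from the bare presence of observers to arbitrary data. The resulting posterior has normalized likelihoods, assumes no typicality, and bounds the probability that any observer in the universe is misled. It is essentially unique, and irrelevant data do not change it. A theory saturated with freak observers keeps its existence-weighted prior and leaves the odds among the other theories untouched. We also find the sharp limit on the number of observers below which theories can be tested without typicality.
\end{abstract}

\section{Introduction}

A landscape of vacua \cite{landscape} populated by eternal inflation contains many observers, and they do not all see the same thing. To compare theories $T$ with priors $\pi_T$ in the light of our data $D$, one would like to use Bayes' formula,
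\begin{equation}
 P(T|D)=\frac{\pi_T P(D|T)}{\sum_{T'}\pi_{T'}P(D|T')}~.\label{bayes}
\end{equation}
The difficulty is to say what $P(D|T)$ means when many data sets occur together. The traditional answer counts observers and takes us to be typical of them \cite{Vilenkin}. It leads to the freak observer problem \cite{DKS}.

Li and Wang \cite{LW} proposed to weight a theory by the probability that observers exist at all. For $n$ galaxies, each inhabited with probability $p$, this is
\begin{equation}
 w=1-(1-p)^n~.\label{lw}
\end{equation}
Since $w\le1$, an infinite population of freaks gains little over a large population of humans. This argument covers the case in which the only datum is that we exist.

For general data, Neal \cite{Neal} and Hartle and Srednicki \cite{HS} take $P(D|T)$ to be the probability that $D$ exists somewhere. Page \cite{Page} objected that these likelihoods are not normalized, so that a theory in which everything happens beats every rival. The answer also changes when irrelevant data are added. Hartle and Hertog \cite{HH} used this to recover volume weighting from the output of a random number generator, while Armstrong \cite{Armstrong} regards it as an inconsistency. Srednicki and Hartle \cite{SH} concluded that existence probabilities cannot discriminate between theories of a very large universe. They added a further assumption, the xerographic distribution, which gives the probability that we are any particular observer. The recent proposal of Brewer, Lewis and Goodman \cite{BLG} multiplies the existence probability by a uniform selection factor. Thus these prescriptions either have unnormalized likelihoods or assume something about which observer we are.

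In this paper we show that both can be avoided. We ask for a Bayesian posterior whose own estimate of the risk of being misled is valid whichever observer we are. This requirement fixes the posterior in terms of existence probabilities alone. We then determine how much can be learned in this way.

Our tools come from robust statistics. For two theories, Theorem 1 below is the finite case of the Huber--Strassen theorem on least favorable pairs \cite{Huber}, which Kaido and Zhang \cite{KZ} apply to unknown selection rules in economics. For more theories we use the duality between entropy and logarithmic loss of Gr\"unwald and Dawid \cite{GD}, in a form close to the robust updating of van Ommen et al.\ \cite{Ommen}. Sets of priors have been applied to anthropic puzzles in \cite{BD}. To our knowledge the anthropic posterior constructed here, its treatment of freak observers, and the limits on the size of a testable universe are new.

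In Section 2 we construct the posterior and discuss typicality and freak observers. In Section 3 we compute it for two theories, solve the large universe limit for any finite number of theories, and comment on the cosmological constant. Section 4 concludes.

\section{The existence posterior}

Consider finitely many theories, with $\pi_T>0$, and a finite set $\Omega$ of possible data sets. Let $S\subseteq\Omega$ be the set of data held by at least one observer. Each theory gives a probability $P_T(S)$. The observers may be correlated in any way and may be countably infinite in number. By inclusion and exclusion, $P_T$ carries the same information as the existence probabilities
\begin{equation}
 v_T(A)=P_T(S\cap A\neq\emptyset)~,\qquad A\subseteq\Omega~.
\end{equation}
We abbreviate $v_T(\{D\})$ to $v_T(D)$, discard theories that never contain observers, and define
\begin{equation}
 w_T=v_T(\Omega)~,\qquad \bar w=\sum_T\pi_Tw_T~,\qquad \bar\pi_T=\pi_Tw_T/\bar w~.
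\end{equation}
So $\bar\pi_T$ is the posterior of Li and Wang. Our main example is their model with data added, which we call the \emph{galaxy model}. Each of $n_T$ independent galaxies holds one observer with probability $p_T\in(0,1)$, and the data of this observer have distribution $f_T$. With $N_T=n_Tp_T$,
\begin{equation}
 v_T(A)=1-\big(1-p_Tf_T(A)\big)^{n_T}~,\qquad
 1-e^{-N_Tf_T(A)}\le v_T(A)\le N_Tf_T(A)~.\label{galaxy}
\end{equation}

A \emph{rule} assigns to each $D$ a probability distribution $Q(T|D)$ over theories. With a single observer, Bayes' formula has a well known property \cite{Royall}: the probability that the true theory is suppressed by a factor $\alpha$ is at most $\alpha$. If we do not know which observer we are, we need this for all observers at once. We call a rule \emph{reliable} if
\begin{equation}
 v_T\big(\{D: Q(T|D)\le\alpha\bar\pi_T\}\big)\le\alpha w_T
 \qquad\text{for all $T$ and all $\alpha\ge0$}~.\label{reliable}
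\end{equation}
In words, given that $T$ is true and observers exist, the probability that even one of them suppresses $T$ by a factor $\alpha$ is at most $\alpha$. Taking $\alpha=Q(T|D)/\bar\pi_T$ shows that every reliable rule obeys
\begin{equation}
 Q(T|D)\ge\bar\pi_T\,v_T(D)/w_T~.\label{floor}
\end{equation}

The prescription $P(D|T)=v_T(D)$ is not reliable. Suppose that the true theory is a galaxy model, and that a rival $F$ produces every data set with certainty. If each observer records $\ell$ fair coin tosses, then $v_T(D)\le N_T2^{-\ell}$, and (\ref{bayes}) gives every observer $P(T|D)\le N_T2^{-\ell}\pi_T/\pi_F$. For $N_T=10^{22}$ and equal priors, a hundred tosses push the true theory below $10^{-8}$. So the freak observer problem returns as soon as (\ref{lw}) is applied directly to detailed data.

To repair this, let $\xi_T(D|S)$ be any probability distribution on the nonempty set $S$. It stands for a xerographic distribution, averaged over the other details of the universe. Its likelihood is
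\begin{equation}
 L_T(D)=\sum_{S\ni D}P_T(S)\,\xi_T(D|S)~.\label{like}
\end{equation}
Clearly $L_T(\Omega)=w_T$, so $L_T/w_T$ is normalized as Page requires. Also
\begin{equation}
 P_T(S=\{D\})\le L_T(D)~,\qquad L_T(A)\le v_T(A)~.\label{core}
\end{equation}
We call $Q$ an \emph{existence posterior} if, for some choice of the $\xi_T$, the following two conditions hold.
\begin{itemize}
\item[(B)] Bayes' formula holds: $\pi_TL_T(D)=\lambda(D)Q(T|D)$, where $\lambda=\sum_T\pi_TL_T$.
\item[(R)] For all $T$ and $x$, the set $A_{T,x}=\{D:Q(T|D)\le x\}$ satisfies $L_T(A_{T,x})=v_T(A_{T,x})$.
\end{itemize}
In (R), the left side is the Bayesian estimate of the risk that the true theory receives at most $x$. The right side is the largest value of this risk over all xerographic distributions. So (R) says that the estimate is safe whichever observer we are. The $\xi_T$ serve only to compute $Q$, and we do not assume that they describe us.

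Let $Q_T^-=\min_{D\in S}Q(T|D)$ be the posterior of $T$ held by the worst placed observer, with $Q_T^-=1$ if $S$ is empty. Writing $\langle\cdot\rangle_T$ for the average in $T$, define
\begin{equation}
 \Phi(Q)=\sum_T\pi_T\,\langle-\ln Q_T^-\rangle_T~.
\end{equation}

\begin{theorem}
An existence posterior exists. Every existence posterior is reliable and minimizes $\Phi$ among all rules. Any other minimizer of $\Phi$ agrees with it wherever $\lambda(D)>0$. In particular it is unique at every $D$ with $P_T(S=\{D\})>0$ for some $T$, and hence at all possible data in the galaxy model.
\end{theorem}

\begin{proof}
Data that are impossible in every theory can be ignored. Minimize $\Phi$ over the compact set of rules with $Q(T|D)=0$ whenever $v_T(D)=0$. The function $\Phi$ is convex, lower semicontinuous and somewhere finite. So it has a minimizer $Q$, at which all the remaining $Q(T|D)$ are positive.

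Now $\Phi$ is a finite positive combination of the functions $\max_{D\in S}[-\ln Q(T|D)]$. The subdifferential of a sum of finite convex functions is the sum of their subdifferentials. That of a maximum of smooth convex functions is the convex hull of the gradients of those that attain the maximum \cite{HUL}. Hence every subgradient of $\Phi$ has components $-\pi_TL_T(D)/Q(T|D)$, where $L_T$ is given by (\ref{like}) and $\xi_T(\cdot|S)$ is supported on the points of $S$ that minimize $Q(T|\cdot)$. At a minimum under the constraints $\sum_TQ(T|D)=1$, some subgradient equals $-\lambda(D)$, with multipliers $\lambda(D)$ independent of $T$. This is (B). Since $\xi_T$ selects a minimizing point, that point lies in $A_{T,x}$ exactly when $S$ meets $A_{T,x}$. This is (R).

Next let $Q$ be any existence posterior. By (R) and (B),
\[
 v_T(A_{T,x})=\frac1{\pi_T}\sum_{D\in A_{T,x}}\lambda(D)Q(T|D)\le\frac{x\bar w}{\pi_T}~,
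\]
and $x=\alpha\bar\pi_T$ gives (\ref{reliable}). For any rule $Q'$ we have
\begin{align*}
 \Phi(Q')&\ge-\sum_{T,D}\pi_TL_T(D)\ln Q'(T|D)
 =-\sum_D\lambda(D)\sum_TQ(T|D)\ln Q'(T|D)\\
 &\ge-\sum_D\lambda(D)\sum_TQ(T|D)\ln Q(T|D)=\Phi(Q)~.
\end{align*}
The first step holds because a maximum is at least an average. The second inequality is Gibbs' inequality, which is strict unless $Q'=Q$ wherever $\lambda>0$. The last equality holds because, by (R), $Q(T|D)$ has the same distribution under $L_T$ as $Q_T^-$ has on $S\ne\emptyset$. The final assertion follows from (\ref{core}).
\end{proof}

There are three further reasons to adopt this posterior.

First, it agrees with the usual answers where those are undisputed. If there is never more than one observer, it is the ordinary Bayesian posterior. In the galaxy model, (\ref{core}) gives
\[
 (1-p_T)^{n_T-1}N_Tf_T(D)\le L_T(D)\le N_Tf_T(D)~,
\]
so number weighting is recovered when observers are rare, $N_T\ll1$.

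Second, it ignores irrelevant information. It depends only on $S$, so exact copies of observers have no effect. Additional random data have no effect either.

\begin{theorem}
Let each observer record a further variable $Y$ with finitely many values. Suppose that, given the original data of all observers, $Y$ has a distribution $\kappa(Y|D)$ that depends only on that observer's $D$ and is the same in all theories. If $Q$ is an existence posterior for the original data, then $Q(T|D,Y)=Q(T|D)$ is one for the enlarged data.
\end{theorem}

\begin{proof}
Select $D$ with $\xi_T$, and then select an observer holding $D$ without looking at any $Y$. This is a selection for the enlarged data, with likelihood $L_T(D)\kappa(Y|D)$. So (B) holds with $\lambda$ replaced by $\lambda\kappa$. Membership of the sets $A_{T,x}$ does not depend on $Y$, so both sides of (R) are unchanged.
\end{proof}

In particular, take $D$ to be trivial. If the theories differ only in $p_T$ and $n_T$, then $Q=\bar\pi$, however detailed the data are. This derives (\ref{lw}) without discarding any data. It also shows that random bits do not restore volume weighting, as they do in \cite{HH}.

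Third, it deals with freak observers. Call a theory $F$ \emph{saturated} if $S=\Omega$ with probability one. This is the case for an everlasting de Sitter phase that fluctuates into every data set.

\begin{theorem}
Suppose that not all theories are saturated, and let $Q^0$ be an existence posterior for the unsaturated theories alone. Then
\begin{equation}
 Q(F|D)=\bar\pi_F~,\qquad Q(T|D)=\Big(1-\sum_F\bar\pi_F\Big)Q^0(T|D)\label{freak}
\end{equation}
is an existence posterior for the full set, where $F$ runs over the saturated theories and $T$ over the others. No reliable rule gives $F$ less than $\bar\pi_F$, for any data.
\end{theorem}

\begin{proof}
Let $\lambda^0$ and $\bar w^0$ refer to the unsaturated theories, with their original weights $\pi_T$. Keep their $\xi_T$, and choose $\xi_F(D|\Omega)=\lambda^0(D)/\bar w^0$. Then $\lambda=\lambda^0\bar w/\bar w^0$, and (\ref{freak}) satisfies (B). For unsaturated $T$ the family of sets $A_{T,x}$ is unchanged, so (R) holds. For $F$ each $A_{F,x}$ is empty or all of $\Omega$, and (R) is trivial. The last assertion is (\ref{floor}) with $v_F(D)=w_F=1$.
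\end{proof}

So a saturated theory neither takes over, as it does with $P(D|T)=v_T(D)$, nor is excluded, as it is under typicality. Its share is stable under small departures from saturation. If $v_F(D)\ge(1-\epsilon)w_F$ for all $D$, then (\ref{floor}) gives $Q(F|D)\ge(1-\epsilon)\bar\pi_F$. The mean of $Q(F|D)$ under $\lambda/\bar w$ is $\bar\pi_F$, so the mean of $|Q(F|D)-\bar\pi_F|$ is at most $2\epsilon\bar\pi_F$.

Theorem 3 also addresses the third kind of freak observer problem, which was left open in \cite{LW}. If freaks need fewer coincidences than humans, saturated vacua may carry most of the prior. However large their share, the odds among the other vacua are exactly what they would be without them, so anthropic explanations among those vacua survive. The share itself cannot be reduced by any reliable rule. Reducing it takes a different prior or an assumption about which observer we are.

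The doomsday paradox does not arise. If the datum is our birth rank, and every theory reaches that rank whenever it has observers, then (\ref{floor}) gives $Q(T|D)\ge\bar\pi_T$ for all $T$. Hence $Q=\bar\pi$.

The existence posterior is designed for the worst placed observer, and it can waste evidence held by the others. A small modification cures this. For a theory with finitely many observers, let $H_T$ be the likelihood (\ref{like}) of a uniformly chosen observer. In the galaxy model $H_T=w_Tf_T$. Fix $0<\tau<1$, and modify each such theory by deleting, with probability $\tau$, all observers except a uniformly chosen one. This replaces $v_T$ by $v_T^\tau=(1-\tau)v_T+\tau H_T$ and leaves $w_T$ unchanged. We call an existence posterior $Q^\tau$ of the modified theories a \emph{hedged} posterior.

\begin{theorem}
In the original theories, $Q^\tau$ satisfies (\ref{reliable}) with the right side divided by $1-\tau$. Moreover, for every $T$, every $T'$ with finitely many observers, and every $A\subseteq\Omega$,
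\begin{equation}
 \sum_{D\in A}H_{T'}(D)\,Q^\tau(T|D)\le\frac{\pi_T}{\tau\pi_{T'}}\,v_T(A)~.\label{hedge}
\end{equation}
\end{theorem}

\begin{proof}
The first claim follows from Theorem 1 and $v_T^\tau\ge(1-\tau)v_T$. For the second, (\ref{core}) applied to the modified theory gives $\lambda\ge\tau\pi_{T'}H_{T'}$. By (B), $\sum_{D\in A}\lambda(D)Q^\tau(T|D)\le\pi_Tv_T^\tau(A)\le\pi_Tv_T(A)$.
\end{proof}

Suppose that any reliable rule suppresses $T$ by a factor $\alpha$ throughout a set $A$. Then $v_T(A)\le\alpha w_T$. By (\ref{hedge}), the mean of $Q^\tau(T|D)\mathbf 1_A(D)$ for a typical observer of $T'$ is at most $\alpha\bar\pi_T/(\tau\bar\pi_{T'})$. In this sense the hedged posterior matches every reliable rule at once, up to a constant factor. Typicality enters only its efficiency. Its guarantee holds even if we are atypical.

\section{Applications and examples}

We first solve the galaxy model for two theories, $T=0,1$, with $f_0,f_1>0$. Order the data $D_1,\dots,D_k$ by increasing $f_1/f_0$. Let $A_j=\{D_1,\dots,D_j\}$, with $A_0$ empty, and set
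\begin{equation}
 X_j=w_0-v_0(A_j^c)~,\qquad Y_j=v_1(A_j)~.
\end{equation}
These points run from $(0,0)$ to $(w_0,w_1)$. Let $B_j$ be the slope of their greatest convex minorant between $X_{j-1}$ and $X_j$. Define also
\begin{equation}
 \omega=\sum_D\min\big(N_0f_0(D),N_1f_1(D)\big)~,\qquad
 \mathcal E=\min_A\big[v_1(A)+v_0(A^c)\big]~.
\end{equation}
If observers decide for theory 0 on $A$ and for theory 1 elsewhere, the bracket is the sum over the two theories of the probability that somebody decides wrongly. Minimax tests for set functions of the type (\ref{galaxy}) were studied in \cite{Bednarski}, and we give a direct derivation.

\begin{theorem}
(a) The existence posterior is given by
\begin{equation}
 \frac{Q(1|D_j)}{Q(0|D_j)}=\frac{\pi_1}{\pi_0}\,B_j~.
\end{equation}
(b) The set $\{D_j:B_j\le1\}$ attains $\mathcal E$, and $1-e^{-\omega}\le\mathcal E\le\omega$.\\
(c) If $v_T(D)\ge e^{-\omega/2}$ for both theories and all $D$, then $Q=\bar\pi$ for all data.
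\end{theorem}

\begin{proof}
(a) Both likelihoods are positive by (\ref{core}). Put $B=L_1/L_0$, and for $c>0$ let $U_c=\{D:B(D)\le c\}$. This set has the form $A_{1,x}$, and its complement has the form $A_{0,x}$. For every $A$,
\[
 G(A)\equiv v_1(A)+c\,v_0(A^c)\ge L_1(A)+c\,L_0(A^c)\ge\sum_D\min\big(L_1(D),cL_0(D)\big)~.
\]
By (R), both inequalities are equalities for $A=U_c$. So $U_c$ minimizes $G$, and it is the only minimizer if $c$ is not a value of $B$.

Given any $A$, choose $j$ and $\theta\in[0,1]$ such that $f_0(A)=(1-\theta)f_0(A_{j-1})+\theta f_0(A_j)$. The Neyman--Pearson lemma gives $f_1(A)\ge(1-\theta)f_1(A_{j-1})+\theta f_1(A_j)$. Since $v_T$ is an increasing concave function of $f_T$, it follows that $G(A)\ge(1-\theta)G(A_{j-1})+\theta G(A_j)$. Hence the minimum is attained at some $A_j$, namely one that minimizes $Y_j-cX_j$. If $c$ is not one of the slopes, this is the vertex at which the slope of the minorant passes $c$. So $U_c=\{D_j:B_j\le c\}$ for all but finitely many $c$, and therefore $B(D_j)=B_j$.

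(b) The first claim is the case $c=1$. For any $A$, put $a=N_1f_1(A)$ and $b=N_0f_0(A^c)$. Then $a+b\ge\omega$, with equality for $A=\{N_1f_1\le N_0f_0\}$. By (\ref{galaxy}),
\[
 1-e^{-a-b}\le(1-e^{-a})+(1-e^{-b})\le v_1(A)+v_0(A^c)\le a+b~.
\]

(c) Take $A=A_j$ with $0<j<k$. One of $a,b$ is at least $\omega/2$. So one of $v_1(A)$, $v_0(A^c)$ is at least $1-e^{-\omega/2}$, and the other is at least $e^{-\omega/2}$ by hypothesis. As $w_T\le1$, this gives $Y_j/w_1+(w_0-X_j)/w_0\ge1$. Thus all points lie on or above the chord from $(0,0)$ to $(w_0,w_1)$, and every $B_j$ equals $w_1/w_0$.
\end{proof}

The bounds in (b) hold for continuous data as well, by the same proof. For example, let two theories each have $N$ observers on average, and let their predictions for a Gaussian measurement differ by $z$ standard deviations. Then $\omega=2N\Psi(z/2)$, where $\Psi$ is the Gaussian upper tail. With $N=10^{22}$, roughly one observer for each visible star, $\omega\approx21$ at $z=19$ and $\omega\approx9\times10^{-4}$ at $z=21$. So a separation of about $20\sigma$ is necessary and sufficient for all these observers to decide correctly.

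We now turn to the limit of a large universe. Each observer in the galaxy model makes $m$ independent measurements. Each measurement has $d$ possible outcomes, with probabilities $\phi_T>0$. Let $m\to\infty$ with the priors fixed and
\begin{equation}
 m^{-1}\ln N_T\to R_T>0~.
\end{equation}
For two theories, Chernoff's theorem \cite{CT} states that $\sum_D\min(f_0,f_1)=e^{-mC+o(m)}$, where
\begin{equation}
 C=-\min_{0\le s\le1}\ln\sum_{i=1}^d\phi_0(i)^s\phi_1(i)^{1-s}~.
\end{equation}
If $R_0=R_1=R$, then $\omega=e^{m(R-C)+o(m)}$, and there is a sharp threshold. For $R<C$, Theorem 5(b) shows that with probability tending to one every observer identifies the true theory. For $R>C$, no decision rule achieves this. Moreover, $e^{-\omega/2}$ is then doubly exponentially small, while by (\ref{galaxy}) the $v_T(D)$ are at worst exponentially small. So Theorem 5(c) applies for large $m$, and the posterior is exactly that of Li and Wang for every data set. Their conclusion that the prior decides among populous theories is thus the phase above the threshold.

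The limit can be found for any finite number of theories. Let $K(t\|\phi)=\sum_it(i)\ln[t(i)/\phi(i)]$ be the relative entropy. For a nonempty family $E$ of theories define
\begin{equation}
 \Delta(E)=\min_t\max_{T\in E}\big[K(t\|\phi_T)-R_T\big]~,
\end{equation}
where $t$ runs over distributions on the $d$ outcomes. Call $E$ \emph{confusable} if $\Delta(E)<0$. Every single theory is confusable, since $R_T>0$. Let $b$ be the solution of
\begin{equation}
 \text{maximize }\sum_T\pi_T\ln b_T\quad\text{subject to}\quad\sum_{T\in E}b_T\le1\ \text{ for all confusable }E~.\label{program}
\end{equation}
It exists and is unique, by compactness and strict concavity. Programs of this kind are familiar from K\"orner's graph entropy \cite{CKLMS}.

\begin{theorem}
(a) Suppose that no $\Delta(E)$ vanishes. If $T$ is true, the existence posterior satisfies $Q_T^-\to b_T$ in probability.\\
(b) Fix $0<\tau<1$, and let $D$ be the data of a typical observer in $T'$, drawn from $f_{T'}$. Then, in probability,
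\begin{equation}
 -\frac1m\ln Q^\tau(T|D)\to\max\big(K(\phi_{T'}\|\phi_T)-R_T,\,0\big)~.\label{stein}
\end{equation}
No reliable rule has a larger exponent: if $\gamma$ exceeds the right side, the probability that such a rule gives $T$ at most $e^{-m\gamma}$ tends to zero.
\end{theorem}

\begin{proof}
(a) Let $t$ be the empirical distribution of an observer's $m$ results. Given $t$, their order is uniformly random in every theory, so by Theorem 2 we may take $t$ as the data. There are at most $(m+1)^d$ values of $t$, and \cite{CT}
\begin{equation}
 (m+1)^{-d}e^{-mK(t\|\phi_T)}\le f_T(t)\le e^{-mK(t\|\phi_T)}~.\label{types}
\end{equation}
Write $\Phi_*=-\sum_T\pi_T\ln b_T$, and let $r$ be the number of theories.

Choose $\delta>0$ smaller than every positive $\Delta(E)$. Then $E(t)=\{T:K(t\|\phi_T)\le R_T+\delta\}$ is empty or confusable. So for $0<\eta<1$ there is a rule with $Q'(T|t)\ge\eta/r$ for all $T$, and $Q'(T|t)\ge(1-\eta)b_T$ for $T\in E(t)$. By (\ref{galaxy}) and (\ref{types}), the probability in $T$ that some observer has $T\notin E(t)$ is at most $N_T(m+1)^de^{-m(R_T+\delta)}\to0$. Hence $\limsup\Phi(Q')\le\Phi_*-\ln(1-\eta)$. Since $Q$ minimizes $\Phi$ and $\eta$ is arbitrary,
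\begin{equation}
 \limsup\Phi(Q)\le\Phi_*~.\label{upper}
\end{equation}

Conversely, for each confusable $E$ choose empirical distributions $t_E$ that converge to a minimizer in $\Delta(E)$. By (\ref{types}), $N_Tf_T(t_E)\to\infty$ for $T\in E$. Let $\mathcal G_T$ be the event that $S$ contains $t_E$ for every confusable $E\ni T$. By (\ref{galaxy}), $P_T(\mathcal G_T)\ge1-\epsilon_m$ with $\epsilon_m\to0$. Put $c_T=\min_{E\ni T}Q(T|t_E)$, the minimum being over confusable families. These numbers satisfy the constraints in (\ref{program}), because $\sum_{T\in E}c_T\le\sum_{T\in E}Q(T|t_E)\le1$. On $\mathcal G_T$ we have $Q_T^-\le c_T$. Therefore
\[
 \Phi(Q)\ge(1-\epsilon_m)\sum_T\pi_T(-\ln c_T)+\sum_T\pi_T\big\langle\mathbf 1_{\mathcal G_T}\ln(c_T/Q_T^-)\big\rangle_T~.
\]
The first sum is at least $\Phi_*$, and each term of the second is nonnegative. By (\ref{upper}), the first tends to $\Phi_*$ and the second to zero. The uniqueness of $b$ then gives $c_T\to b_T$, and Markov's inequality gives $Q_T^-/c_T\to1$ in probability.

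(b) Write $K=K(\phi_{T'}\|\phi_T)$. For $\delta>0$, let $A$ be the set of data with $|m^{-1}\ln(f_{T'}/f_T)-K|\le\delta$. The law of large numbers gives $f_{T'}(A)\to1$. Also $v_T(A)\le N_Tf_T(A)\le N_Te^{-m(K-\delta)}$. By (\ref{hedge}) and Markov's inequality, $Q^\tau(T|D)\le e^{-m(K-R_T-2\delta)}$ with probability tending to one. Together with $Q^\tau\le1$, this proves the lower bound on the exponent.

For the upper bound, take any rule that satisfies (\ref{reliable}) up to a constant factor. This includes $Q^\tau$. Let $U$ be the set on which it gives $T$ at most $e^{-m\gamma}$. Then $v_T(U)=O(e^{-m\gamma})$, so (\ref{galaxy}) gives $N_Tf_T(U)=O(e^{-m\gamma})$. Hence
\[
 f_{T'}(U)\le f_{T'}(A^c)+e^{m(K+\delta)}f_T(U)\to0
\]
for $\delta<\gamma-K+R_T$.
\end{proof}

If no two theories are confusable, then $b_T=1$ and everybody learns the truth. If the whole family is confusable, then $b_T=\pi_T$. In between there is partial learning. For instance, if theory 2 is confusable with 1 and with 3, but these are not confusable with each other, then $b_2=\pi_2$ and $b_1=b_3=1-\pi_2$.

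For two theories with about $N$ observers each, there are therefore three regimes. If $\ln N<mC$, all observers identify the true theory. If $mC<\ln N<mK$, some observers cannot decide, but a typical one rejects the false theory by a method that is safe for all. If $\ln N>mK$, no reliable rule gives a typical observer exponentially strong evidence. These boundaries depend on how well the data distinguish the theories. Making the data rare, as in \cite{Neal,HH}, does not move them. They also show that the negative conclusion of \cite{SH} does not apply to every large universe: the number of observers may grow exponentially with the amount of data.

In an infinite universe that is saturated, some typicality is needed, and our results give a sufficient amount. Suppose a measure supplies the frequencies $f_T$. Choose an integer $M$, and form the existence posterior for $v_T(A)=1-(1-f_T(A))^M$. By (\ref{reliable}), the fraction of observers misled by a factor $\alpha<1$ is at most $-\ln(1-\alpha)/M$. So under any xerographic distribution that is at most $M$ times the typical one, we are misled with probability at most $-\ln(1-\alpha)$.

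Next consider the cosmological constant, whose observed value lies below the peak of the number weighted distribution \cite{BHKP}. It was suggested in \cite{LW} that (\ref{lw}) removes this problem. For a single pocket it does not, if the problem is measured by the probability of $\Lambda\le\Lambda_{\rm obs}$. Let $p$ be fixed and let $n$ decrease with $\Lambda\ge0$. The ratio $[1-(1-p)^n]/n$ then increases with $\Lambda$, and reweighting by an increasing function can only lower that probability. What removes the problem without typicality is the presence of many pockets. Let the datum be the bin in which $\Lambda$ falls. Suppose that a landscape theory $T$ has $M$ independent pockets, each containing an observer in our bin with probability $u$. By (\ref{floor}), every reliable rule gives
\begin{equation}
 Q(T|D)\ge\bar\pi_T\big[1-(1-u)^M\big]~.
\end{equation}
So once $Mu\gg1$, a value away from the peak cannot count appreciably against the landscape.

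Finally, take the ABZ model \cite{Bousso} used in \cite{LW}. It has two de Sitter vacua with priors $\pi_A=\epsilon/2$ and $\pi_B=1/2$, and a terminal vacuum that we take to be empty of observers. Let $A$ be saturated and let $B$ follow the galaxy model. The prescription $P(D|T)=v_T(D)$ gives $A$ the posterior $\epsilon/(\epsilon+v_B(D))$, which tends to one as the data become detailed. Theorem 3 gives $\epsilon/(\epsilon+w_B)$ for all data possible in $B$. This is the value that Li and Wang's formula gives for the bare existence of observers.

\section{Conclusion}

We have extended the anthropic probability of existence to arbitrary data and to arbitrarily correlated observers. The existence posterior is normalized, it is unaffected by irrelevant data, and its error bound covers all observers at once. Saturated theories keep their existence-weighted prior, which is the least that any reliable rule can give them. Theories remain testable without typicality up to a sharp bound on the logarithm of the number of observers. This bound is the Chernoff information if all observers are to succeed, and the relative entropy if a typical one is to succeed.

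The construction has limits. We have worked with finite sets of theories and data. The priors and the class of observers must be supplied from elsewhere, so we have not solved the measure problem. The posterior depends on the whole list of competing theories, and when relevant data are added it has to be recomputed rather than multiplied by a new likelihood. Finally, we have not argued that typicality is false. The results show what can be inferred without it, and where it becomes necessary.

\end{document}
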